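\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\F}{\mathbf F}
\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Casimir element and gluing]{The Casimir element and gluing of
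$D$-modules on the basic affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezrukavnikov, Braverman and Positselskii proved that modules over the ring
$\D$ of global differential operators on $G/U$ form a category glued from
$|W|$ copies of the category of $D$-modules on $G/U$. Their proof rests on an
exact product formula for a certain invariant operator.

We give a short proof which needs no such formula. It consists in applying a
finite product of shifted Casimir elements to a partition of unity on the
affine variety $G$.
\end{abstract}

\maketitle

%---------------------------------------------------------------
\section{Introduction}

\subsection{}\label{SS:groth}
Let $A$ be a commutative $\CC$-algebra. Following Grothendieck, one calls a
linear map $d:A\to A$ a differential operator if, for some $r$, all the
commutators $[a_0,[a_1,\dots[a_r,d]\dots]]$ with $a_i\in A$ vanish. When
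$\Spec A$ is a smooth variety, these operators form a noetherian ring whose
global dimension is that of the variety. In the presence of singularities
even the noetherian property can be lost \cite{BGG1}.

\subsection{The basic affine space}
Fix a simply connected semisimple group $G$ over $\CC$, with a maximal
unipotent subgroup $U$ and Weyl group $W$. The quotient $X=G/U$ is
quasi-affine. Write $\OO$ for its ring of regular functions and $\D$ for the
ring of differential operators on $\OO$. Although $\Spec\OO$ is usually
singular, Bezrukavnikov, Braverman and Positselskii \cite{BBP} obtained the
following two results.

\begin{Thm}\label{T:noeth}
The ring $\D$ is noetherian on both sides.
\end{Thm}

\begin{Thm}\label{T:inj}
As a left module over itself, $\D$ has injective dimension $\dim X$.
\end{Thm}

\subsection{Gluing}
Let $\M$ be the category of all left $\D$-modules, let $\M(D_X)$ be the
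category of quasi-coherent $D$-modules on $X$, and let $L:\M\to\M(D_X)$ be
the localization functor. Gelfand and Graev attached to each $w\in W$ an
automorphism $\F_w$ of $\D$, composed of partial Fourier transforms. Twisting
a module by $\F_w$ and then localizing it gives a functor $L_w$. The main
theorem of \cite{BBP} is stated in terms of the gluing construction of
Kazhdan and Laumon \cite{KL}, which we review in Section~\ref{S:abs}.

\begin{Thm}\label{T:glue}
The functors $L_w$ have right adjoints $\Gamma_w$, and the compositions
$L_v\Gamma_w$, $v,w\in W$, with the maps given by adjunction, form a gluing
datum for $|W|$ copies of $\M(D_X)$. The functor $(L_w)_{w\in W}$ induces an
equivalence between $\M$ and the glued category.
\end{Thm}

All three theorems follow quickly from one fact: a module killed by every
$L_w$ is zero. In \cite{BBP} this is proved by computing the operator
$\sum_i f_i\F_{w_0}(g_i)$, where $w_0$ is the longest element and $f_i,g_i$
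are dual bases of two irreducible summands of $\OO$. The computation involves
determining all invariant differential operators on $X$, following the order
of an operator through the Fourier transforms, finding every linear factor of
the answer, and showing that the answer is not zero. The argument also draws
on the Borel--Weil description of $\OO$ and on the braid relations among the
Fourier transforms. We know of no other proof in the literature. The theorem
is applied in \cite{LS} and \cite{Ki}, and its analogues for certain cones in
\cite{Hs} and \cite{Sl} are modelled on \cite{BBP}.

Our proof uses none of the ingredients just listed. Suppose that
$f_1,\dots,f_n\in\OO$ have no common zero on $X$. They need not generate the
unit ideal of $\OO$, but they do generate the unit ideal of $\CC[G]$, because
$G$ is affine. Write $\sum\varphi_if_i=1$. A suitable product $z$ of shifted
Casimir elements maps each $\varphi_i\OO$ back into $\OO$. Thus
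$z\circ\varphi_i\in\D$, and
\[
\sum_i (z\circ\varphi_i)\,f_i=z|_{\OO}.
\]
The right hand side is a polynomial in the Cartan subalgebra which visibly
has no zeros in the ($\rho$-shifted) dominant chamber. Its $W$-translates
therefore have no common zero, and this gives the required fact. The full
argument is Section~\ref{SS:proof}. It does not recover the product formula
of \cite{BBP}, which serves there as an auxiliary result.

\subsection{Acknowledgements}
The following ideas are borrowed. The construction of operators on $X$ by
multiplying with a function on $G$ and projecting back to $\OO$ goes back to
Bernstein, Gelfand and Gelfand \cite{BGG2}. The element $z$ is a finite part
of the numerator in Zhelobenko's product formula for the extremal projector;
see \cite[Theorem 2.5]{CS}. The use of dominance to separate eigenvalues of
central elements is the mechanism of the Beilinson--Bernstein theorem
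\cite{BB}. From \cite{BBP} we keep the concluding application of the
Nullstellensatz to $W$-translates, as well as the formal deductions of
Sections~\ref{S:abs} and~\ref{SS:structure}. Our contribution is the
observation that $z$, applied to a partition of unity on $G$, can replace the
main computation of that paper.

%---------------------------------------------------------------
\section{Gluing of abelian categories}\label{S:abs}

\subsection{Terminology}
Consider a finite family of abelian categories $\B_w$ and their product $\B$.
An additive functor $\Phi:\B\to\B$ has components $\Phi_{v,w}:\B_w\to\B_v$.
As in \cite{BBP}, a \emph{gluing datum} is a left exact comonad $\Phi$ on
$\B$ whose counit induces isomorphisms $\Phi_{w,w}\to\Id$. The \emph{glued
category} is the category $\B_\Phi$ of $\Phi$-coalgebras, that is, of objects
$N\in\B$ with a coassociative counital map $N\to\Phi N$.

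We quote the Barr--Beck theorem in the following form (see
\cite[\S VI.7]{ML}, with arrows reversed).

\begin{Thm}\label{T:beck}
Let $S:\A\to\B$ be a functor with a right adjoint $T$. Suppose that $\A$ has
equalizers, and that $S$ preserves equalizers and reflects isomorphisms. Then
the canonical functor $\A\to\B_{ST}$ is an equivalence.
\end{Thm}

\begin{Cor}\label{C:crit}
Let $\A$ be abelian, and let $L_w:\A\to\B_w$ be exact functors with right
adjoints $\Gamma_w$ such that the counits $L_w\Gamma_w\to\Id$ are
isomorphisms. Then $\Phi=(L_v\Gamma_w)$ is a gluing datum. If no non-zero
object is killed by all the $L_w$, then $\A\to\B_\Phi$ is an equivalence.
\end{Cor}

\begin{proof}
The exact functor $S=(L_w)$ has the left exact right adjoint
$T:(N_w)\mapsto\bigoplus\Gamma_wN_w$, and $\Phi=ST$. This gives the first
claim. Under the last hypothesis, a morphism inverted by $S$ has zero kernel
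and cokernel, so Theorem~\ref{T:beck} applies.
\end{proof}

%---------------------------------------------------------------
\section{$D$-modules on the basic affine space}

\subsection{Notation}\label{SS:not}
Choose a maximal torus $H$ normalizing $U$, and put $\g=\Lie G$,
$\hh=\Lie H$. The positive roots are those occurring in $\Lie U$, and $\rho$
is half their sum. The Killing form gives a bilinear form $(\ ,\ )$ on
$\hh^*$, positive definite on the real span of the roots. Set
$w\cdot\lambda=w(\lambda+\rho)-\rho$ and
\[
C=\{\lambda\in\hh^*\mid \re(\lambda+\rho,\alpha)\ge0
\text{ for all simple roots }\alpha\}.
\]
Every orbit of this action of $W$ meets $C$, since the real part of
$\lambda+\rho$ can be moved into the closed dominant chamber.

The enveloping algebra $\UU(\g)$ acts on $R=\CC[G]$ by left invariant
differential operators: $(\xi\varphi)(g)=\frac{d}{dt}\varphi(g\exp
t\xi)|_{t=0}$ for $\xi\in\g$. We regard $\OO$ as the subalgebra of right
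$U$-invariant functions in $R$. It is preserved by $\hh$, whence an embedding
$\UU(\hh)\subset\D$. Elements of $\UU(\hh)$ will be viewed as polynomials on
$\hh^*$.

\subsection{Localization}\label{SS:loc}
Being quasi-affine, $X$ has a finite cover by affine open sets of the form
$X_f=\{f\ne0\}$ with $f\in\OO$. Every quasi-coherent sheaf $\mathcal N$ on
$X$ satisfies $\Gamma(X_f,\mathcal N)=\Gamma(X,\mathcal N)_f$. A differential
operator on $\OO$ extends uniquely to each $\OO_f$, so $\D=\Gamma(X,D_X)$,
and
\[
\D_f:=\Gamma(X_f,D_X)=\OO_f\otimes_\OO\D=\D\otimes_\OO\OO_f .
\]
The functor $L(M)=D_X\otimes_\D M$ is left adjoint to the functor $\Gamma$ of
global sections, and $\Gamma(X_f,L(M))=M_f$ for the sets $X_f$ of our cover.
Consequently $L$ is exact and $L\Gamma\to\Id$ is an isomorphism. Moreover, if
$L(M)=0$, then each $m\in M$ is killed by a power of each of these $f$. In
particular, it is killed by finitely many functions with no common zero on
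$X$.

\subsection{Fourier transforms}
Let $\alpha$ be a simple root, and let $B_\alpha$ be the derived group of the
corresponding minimal parabolic subgroup. It is the semidirect product of
$SL_2$ and its unipotent radical. It acts on $\CC^2$ through $SL_2$, and the
stabilizer of the first basis vector is $U$. Thus $X$ is obtained by removing
the zero section from the vector bundle
\[
E_\alpha=G\times^{B_\alpha}\CC^2\longrightarrow G/B_\alpha .
\]
The zero section has codimension two, so $\D$ is also the ring of global
differential operators on $E_\alpha$.

Fix a $G$-invariant symplectic form on the fibers of $E_\alpha$. The Fourier
transform $\F_\alpha$ is the automorphism of $\D$ described as follows. In a
local symplectic trivialization with fiber coordinates $x,y$, it fixes the
differential operators on the base and sends
\begin{equation}\label{E:fourier}
x\mapsto\partial_y,\qquad y\mapsto-\partial_x,\qquad
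\partial_x\mapsto-y,\qquad \partial_y\mapsto x .
\end{equation}
For each $w\in W$ choose a reduced expression
$w=s_{\alpha_1}\cdots s_{\alpha_l}$ and put
$\F_w=\F_{\alpha_1}\cdots\F_{\alpha_l}$. By a theorem of Gelfand and Graev
the choice is immaterial (see \cite[\S3]{BBP}, and also \cite{GK}), but we
shall not use this. The only property we need is the following standard one.

\begin{Lem}\label{L:dot}
For $q\in\UU(\hh)$, the operator $\F_w(q)$ lies in $\UU(\hh)$ and is the
polynomial $\lambda\mapsto q(w^{-1}\cdot\lambda)$.
\end{Lem}

\begin{proof}
It suffices to treat $w=s_\alpha$ and $q\in\hh$. So we must check that
$\F_\alpha(\alpha^\vee)=-\alpha^\vee-2$ and that $\F_\alpha$ fixes
$\ker\alpha\subset\hh$ pointwise.

Right translation by $t\in H$ extends from $X$ to $E_\alpha$ by the rule
\[
[g,v]\mapsto[gt,\diag(1,\alpha(t))v].
\]
This map is linear on fibers and multiplies the symplectic form by
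$\alpha(t)$. For $t=\alpha^\vee(s)$ it is the dilation by $s$. Hence
$\alpha^\vee=x\partial_x+y\partial_y$, which \eqref{E:fourier} sends to
$-\alpha^\vee-2$. An element of $\ker\alpha$ preserves the symplectic form.
Locally it is therefore a vector field on the base plus a combination of
$x\partial_y$, $y\partial_x$, $x\partial_x-y\partial_y$ with coefficients
pulled back from the base. All these terms are fixed by \eqref{E:fourier}.
\end{proof}

\subsection{The non-vanishing theorem}
Given $M\in\M$ and an automorphism $\theta$ of $\D$, let $M^\theta$ be the
space $M$ on which $d\in\D$ acts as $\theta(d)$. Define
\[
L_w(M)=L(M^{\F_w}),\qquad
\Gamma_w(\mathcal N)=\Gamma(\mathcal N)^{\F_w^{-1}} .
\]
The next theorem is proved in Section~\ref{SS:proof}.

\begin{Thm}\label{T:main}
If $M\in\M$ and $L_w(M)=0$ for all $w\in W$, then $M=0$.
\end{Thm}

\subsection{Consequences for $\M$}\label{SS:structure}
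We first derive the theorems of the Introduction, along the lines of
\cite{BBP}.

\begin{proof}[Proof of Theorem~\ref{T:glue}]
Twisting is an autoequivalence of $\M$. By Section~\ref{SS:loc}, therefore,
$L_w$ is exact, $\Gamma_w$ is its right adjoint, and the counit is an
isomorphism. Theorem~\ref{T:main} is the remaining hypothesis of
Corollary~\ref{C:crit}.
\end{proof}

For the other two theorems we use three textbook facts about a smooth affine
variety $Y$ of dimension $n$ \cite[Chapters 1--2]{HTT}: the ring $D(Y)$ is
noetherian, its global dimension is $n$, and
$\Ext^n_{D(Y)}(\CC[Y],D(Y))\neq0$. Note also that $X$ carries a $G$-invariant
volume form, as $U$ has no non-trivial characters. Taking formal adjoints
gives an anti-involution $\tau$ of $\D$ which is the identity on $\OO$.

\begin{proof}[Proof of Theorem~\ref{T:noeth}]
Each $L_w(\D)\cong D_X$ is a noetherian object of $\M(D_X)$. For an ascending
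chain $(I_j)$ of left ideals and for large $j$, the module $I_{j+1}/I_j$ is
thus killed by all the $L_w$, and so it vanishes. Applying $\tau$ gives the
same for right ideals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:inj}]
For finitely generated $M$, let $N^i(M)$ be the right module
$\Ext^i_\D(M,\D)$, made into a left module by $\tau$. By
Theorem~\ref{T:noeth}, $M$ has a resolution by free modules of finite rank.
Since $\D_f$ is flat over $\D$ on both sides, we get
\begin{equation}\label{E:ext}
N^i(M)_f\cong\Ext^i_{\D_f}(M_f,\D_f)
\end{equation}
for each $X_f$ in our cover. Let $i>\dim X$. Then \eqref{E:ext} shows that
$L(N^i(M))=0$ for every finitely generated $M$. By transport of structure,
$N^i(M)^\theta\cong N^i(M^{\tau\theta\tau})$ for any automorphism $\theta$.
Hence every $L_w$ kills $N^i(M)$, and $N^i(M)=0$. By Baer's criterion the
injective dimension is at most $\dim X$. Equality follows from \eqref{E:ext}
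with $i=\dim X$ and the cyclic module $M=\OO$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:proof}
The theorem reduces to a statement in which Fourier transforms do not appear.

\begin{Prop}\label{P:key}
Let $f_1,\dots,f_n\in\OO$ have no common zero on $X$. Then the left ideal
$\sum_i\D f_i$ contains a polynomial $p\in\UU(\hh)$ with no zeros on $C$.
\end{Prop}

Indeed, suppose that $L_w(M)=0$ for all $w$, and let $m\in M$. Apply the last
remark of Section~\ref{SS:loc} and the Proposition to the module $M^{\F_w}$.
We obtain, for each $w$, a polynomial $p_w$ with no zeros on $C$ such that
$\F_w(p_w)m=0$. For any $\lambda\in\hh^*$ there is a $w$ with
$w^{-1}\cdot\lambda\in C$, and then $\F_w(p_w)(\lambda)\ne0$ by
Lemma~\ref{L:dot}. By the Nullstellensatz the polynomials $\F_w(p_w)$
generate the unit ideal of $\UU(\hh)$. Hence $m=0$.

\medskip
To prove the Proposition we need a way to pass from $R$ back to $\OO$. With
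suitably normalized root vectors $e_\alpha$, the Casimir element of $\UU(\g)$
is
\[
\Omega=c+2\sum_{\alpha>0}e_{-\alpha}e_\alpha,
\qquad\text{where } c\in\UU(\hh),\quad c(\lambda)=(\lambda,\lambda+2\rho).
\]
It is central, and $\Omega-c$ kills $\OO$. For $\beta\in\hh^*$ define
$c_\beta\in\UU(\hh)$ by $c_\beta(\lambda)=c(\lambda+\beta)$. The elements
$\Omega-c_\beta$ commute with one another.

By a \emph{word of length $k$} we mean a product
$e_{\alpha_1}\cdots e_{\alpha_k}$ with all $\alpha_j$ simple. Its weight
belongs to the finite set $Q_k$ of sums of $k$ simple roots, repetitions
allowed. Let $R_k\subset R$ consist of the functions killed by all words of
length $k+1$. Then
\[
\OO=R_0\subset R_1\subset\cdots,\qquad \bigcup_kR_k=R,\qquad
R_k\,\OO\subset R_k .
\]
These hold, respectively, because the simple root vectors generate $\Lie U$,
because $R$ is a union of finite-dimensional $\g$-modules, and because the
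simple root vectors act by derivations which kill $\OO$.

\begin{Lem}\label{L:lower}
For $k\ge1$, the element $z_k=\prod_{\beta\in Q_k}(\Omega-c_\beta)$ maps
$R_k$ into $R_{k-1}$.
\end{Lem}

\begin{proof}
Let $\varphi\in R_k$, and let $e$ be a word of length $k$ and weight
$\gamma$. Then $e\varphi\in R_0=\OO$. For $h\in\hh$ we have
$eh=(h-\gamma(h))e$, so $ec_\beta=c_{\beta-\gamma}e$ and
\[
e\,z_k\,\varphi=\Bigl(\prod_{\beta\in Q_k}(\Omega-c_{\beta-\gamma})\Bigr)
e\varphi .
\]
The factor with $\beta=\gamma$ is $\Omega-c$, and it kills $e\varphi$. Thus
every word of length $k$ kills $z_k\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:key}]
The $f_i$ have no common zero on the affine variety $G$, so
$\sum\varphi_if_i=1$ for some $\varphi_i\in R$. Choose $k$ such that all
$\varphi_i$ lie in $R_k$, and put $z=z_1\cdots z_k$. By Lemma~\ref{L:lower},
the differential operator $f\mapsto z(\varphi_if)$ on $R$ maps $\OO$ into
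$\OO$. Its restriction $d_i$ to $\OO$ inherits the commutator condition of
Section~\ref{SS:groth}, so $d_i\in\D$. For $f\in\OO$ we have
\[
\sum_i d_i(f_if)=z\Bigl(\sum_i\varphi_if_if\Bigr)=z(f).
\]
Since $\Omega$ acts on $\OO$ as $c$, this means that
\[
\sum_i d_if_i=p,\qquad\text{where}\quad
p=\prod_{\beta\in Q_1\cup\dots\cup Q_k}(c-c_\beta).
\]
Each $\beta$ here is a non-empty sum of simple roots. Hence for
$\lambda\in C$
\[
\re\bigl(c_\beta(\lambda)-c(\lambda)\bigr)
=2\re(\lambda+\rho,\beta)+(\beta,\beta)>0,
\]
and $p(\lambda)\neq0$. This proves the Proposition, and with it
Theorem~\ref{T:main}.
\end{proof}

\begin{Rem}
Take $G=SL_2$, with matrix entries
$\left(\begin{smallmatrix}x&u\\y&v\end{smallmatrix}\right)$, so that
$\OO=\CC[x,y]$, and put $h=\alpha^\vee$. Up to a scalar, $z_1$ equals
\[
h+2-(u\partial_x+v\partial_y)(x\partial_u+y\partial_v).
\]
For $f\in\OO$ this operator sends $vf$ to $\partial_xf$ and $-uf$ to
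$\partial_yf$. The proof above thus turns the equation $vx-uy=1$ of the group
into the identity $\partial_x\,x+\partial_y\,y=h+2$ in the Weyl algebra.
\end{Rem}

%---------------------------------------------------------------
\end{document}
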